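\documentclass[12pt]{article}
\usepackage{a4,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Qb}{\overline{\mathbb{Q}}}
\DeclareMathOperator{\lcm}{lcm}

\begin{document}

\begin{center}
{\large\bf A short proof of the Yuan--Li theorem\\
on the transcendence of infinite sums}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Let $T=\sum_{n=0}^\infty P(n)/Q(n)$ be a convergent sum, where $P$ has
algebraic coefficients and $Q\in\Q[x]$ is a quartic with four distinct
rational zeros in $[-1,0)$. Under a cyclotomic irreducibility hypothesis,
P.~Yuan and J.~Li proved that $T$ is transcendental, apart from two
exceptions. We give a short proof of their theorem. It uses Baker's theorem
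and two properties of the digamma function, namely monotonicity and the
multiplication formula. Okada's criterion, the non-vanishing of $L(1,\chi)$
and the cubic case are not needed.

\medskip
\noindent{\bf MSC:} primary 11J81; secondary 11J86, 33B15
\end{abstract}

\section{\large Introduction}

This paper is concerned with convergent sums
$$T=\sum_{n=0}^\infty\frac{P(n)}{Q(n)},\qquad P\in\Qb[x],\quad Q\in\Q[x],$$
in which the zeros of $Q$ are simple and rational. Up to an algebraic summand,
such a sum has the form $S=\sum_{n\ge1}f(n)/n$, where $f$ takes algebraic
values and has some period $q$. We write $\Phi_q$ for the $q$th cyclotomic
polynomial.

In 1973, Baker, Birch and Wirsing \cite{bbw} answered a question of Chowla.
They showed that $S\ne0$ if $f$ is not identically zero, $f(r)=0$ for
$1<\gcd(r,q)<q$, and $\Phi_q$ is irreducible over the field of values of $f$.
In 1982, Okada \cite{ok} kept only the last hypothesis and characterized $S=0$
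by a system of linear equations. His criterion rests on Baker's theorem and on
the non-vanishing of $L(1,\chi)$. Later treatments of it are found in
\cite{cm,bh}.

In 2001, Adhikari, Saradha, Shorey and Tijdeman \cite{asst} showed that $S$ is
either zero or transcendental. In 2003, Saradha and Tijdeman \cite{st} recast
Okada's criterion and used it to treat $\deg Q=3$.

In 2009, Yuan and Li \cite{yl} treated $\deg Q=4$. Their proof combines the
results of \cite{ok,asst,st}, including the cubic case, with a long case
analysis of the common divisors of $q$ and the four residues on which $f$ is
supported.

Our purpose is to give a shorter proof of their result, with Baker's theorem
as its only non-elementary input. As in Lehmer \cite{le} and Murty and Saradha
\cite{ms}, we express $T$ through the digamma function. If $T$ is algebraic,
Galois conjugation gives one linear relation for every unit $k$ modulo $q$;
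this idea goes back to \cite{bbw}. From \cite{yl} we take the device of
subtracting two such relations so that some terms cancel. The new step is to
regard the two remaining differences as functions of $k$ and to compare the
sets on which they are largest (Lemma~\ref{max}). After that, it is enough to
examine a single prime factor of $q$.

Section 2 contains the two lemmas, and Section 3 deduces the theorem.

\begin{theorem}[Yuan and Li \cite{yl}]\label{main}
Let $s_1,s_2,s_3,s_4$ be distinct elements of $\{1,\dots,q\}$ with
$\gcd(s_1,s_2,s_3,s_4,q)=1$, and let $\alpha,\beta,\gamma\in\Qb$. Assume that
$\alpha x^2+\beta x+\gamma$ is coprime to $\prod_i(qx+s_i)$ and that $\Phi_q$
is irreducible over $\Q(\alpha,\beta,\gamma)$. Then
$$T=\sum_{n=0}^\infty
\frac{\alpha n^2+\beta n+\gamma}{(qn+s_1)(qn+s_2)(qn+s_3)(qn+s_4)}$$
is transcendental, unless the series is, term by term, a constant multiple of
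\begin{equation}\label{ex4}
\sum_{n=0}^\infty\frac{16n^2+12n-1}{(4n+1)(4n+2)(4n+3)(4n+4)}=0
\end{equation}
or of
\begin{equation}\label{ex6}
\sum_{n=0}^\infty\frac{36n^2+36n-1}{(6n+1)(6n+2)(6n+4)(6n+5)}=0.
\end{equation}
\end{theorem}

\section{\large Preliminaries}

Fix $q\ge4$. Let $\varphi$ and $\mu$ be the functions of Euler and M\"obius,
and let $v_p$ be the $p$-adic valuation. For a prime $p$ put
$$\ell_p(d)=\begin{cases}v_p(d)+\frac1{p-1},&p\mid d,\\
0,&p\nmid d.\end{cases}$$
This is a strictly increasing function of $v_p(d)$.

Let $\psi=\Gamma'/\Gamma$, and let $h$ be the function of period $1$ given by
$$h(x)=\psi(1)-\psi(x)=\sum_{n=0}^\infty\Big(\frac1{n+x}-\frac1{n+1}\Big)
\qquad(0<x\le1).$$
It is strictly decreasing on $(0,1]$, and $h(1)=0$. Gauss's multiplication
formula \cite[5.5.9]{nist} becomes
\begin{equation}\label{mult}
\sum_{j=0}^{m-1}h\Big(x+\frac jm\Big)=m\,h(mx)+m\log m,
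\end{equation}
first for $0<x\le1/m$ and then, by periodicity, for all real $x$. Taking $m=2$
we find $h(\frac12)=2\log2$ and
\begin{equation}\label{dup}
h(x)+h(x+\tfrac12)=2h(2x)+h(\tfrac12).
\end{equation}
Since $h$ is decreasing, it follows that
\begin{equation}\label{gap}
h(x)>2h(2x)\qquad(0<x\le\tfrac12).
\end{equation}

The group $J=(\Z/q\Z)^*$ acts by multiplication on $X=\frac1q\Z/\Z$. The
\emph{denominator} of $x\in X$ is its order $d$ in $X$. The reduction
$J\to(\Z/d\Z)^*$ is surjective. Hence, as $k$ runs through $J$, the point $kx$
runs equally often through all $\varphi(d)$ elements with denominator $d$.
Among these elements, $h$ is largest at $1/d$, and it is at most $h(2/d)$ at
each of the others.

\medskip
\noindent{\bf Theorem A} (Baker \cite[Theorem 2.1]{ba}). {\it Let
$L_1,\dots,L_r$ be logarithms of non-zero algebraic numbers. If they are
linearly independent over $\Q$, then $1,L_1,\dots,L_r$ are linearly
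independent over $\Qb$.}
\medskip

The first lemma is known. Relation \eqref{conj} follows from \cite{asst,st},
and \eqref{logs} corresponds to the second set of equations in Okada's
criterion. We derive both directly from Theorem A.

\begin{lemma}\label{galois}
Let $x_1,\dots,x_4\in X$ have denominators $d_1,\dots,d_4$, and let
$A_1,\dots,A_4$ lie in a number field $K$ over which $\Phi_q$ is irreducible.
If $\sum_iA_ih(x_i)$ is algebraic, then
\begin{align}
\sum_iA_i\,h(kx_i)&=0\qquad\text{for all }k\in J,\label{conj}\\
\sum_iA_i\,\ell_p(d_i)&=0\qquad\text{for all primes }p.\label{logs}
\end{align}
\end{lemma}

\begin{proof}
Let $\zeta$ be a primitive $q$th root of unity. For every integer $s$, the
series defining $h$ and the orthogonality of roots of unity give
$$h\Big(\frac sq\Big)
=\sum_{n=1}^\infty\frac1n\sum_{j=1}^{q-1}(\zeta^{-js}-1)\zeta^{jn}
=\sum_{j=1}^{q-1}\big(1-\zeta^{(q-j)s}\big)\log(1-\zeta^j).$$
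From the numbers $\log(1-\zeta^j)$ choose a basis $L_1,\dots,L_r$ of their
$\Q$-span. Then $h(s/q)=\sum_\nu R_\nu(\zeta^s)L_\nu$, with polynomials
$R_\nu\in\Q[t]$ that do not depend on $s$. Writing $x_i=s_i/q$ with $s_i>0$,
we obtain
$$\sum_iA_ih(kx_i)=\sum_\nu F_\nu(\zeta^k)L_\nu,\qquad
F_\nu(t)=\sum_iA_iR_\nu(t^{s_i})\in K[t].$$
For $k=1$ this number is algebraic, so all $F_\nu(\zeta)$ vanish by Theorem A.
As $\Phi_q$ is irreducible over $K$, it divides every $F_\nu$. This proves
\eqref{conj}.

By \eqref{mult} we have $\sum_{a=1}^dh(a/d)=d\log d$. By M\"obius inversion,
the mean of $h$ over the elements with denominator $d$ is therefore
$$\frac1{\varphi(d)}\sum_{m\mid d}\mu(m)\frac dm\log\frac dm
=\log d+\sum_{p\mid d}\frac{\log p}{p-1}=\sum_p\ell_p(d)\log p.$$
Averaging \eqref{conj} over $J$ gives
$\sum_p\big(\sum_iA_i\ell_p(d_i)\big)\log p=0$. The numbers $\log p$ are
linearly independent over $\Q$, so Theorem A yields \eqref{logs}.
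\end{proof}

The second lemma is the heart of the proof.

\begin{lemma}\label{max}
Let $x,y\in X$ be distinct with the same denominator $d$, and let $z,w\in X$
have the same denominator $e$. Suppose that, for some $\lambda\in\mathbb C$,
\begin{equation}\label{prop}
h(kx)-h(ky)=\lambda\big(h(kz)-h(kw)\big)\qquad\text{for all }k\in J.
\end{equation}
Then one of the following holds:
\begin{itemize}
\item[\rm(i)] $\lambda=1$ and $(z,w)=(x,y)$;
\item[\rm(ii)] $\lambda=-1$ and $(z,w)=(y,x)$;
\item[\rm(iii)] $\lambda\ne\pm1$ and $\{d,e\}=\{3,6\}$.
\end{itemize}
\end{lemma}

\begin{proof}
Since $h(x)\ne h(y)$, the number $\lambda$ is real and non-zero, and $z\ne w$.
In particular $d,e\ge3$. By exchanging the two pairs, and then $z$ with $w$,
if necessary, we may assume that $d\ge e$ and $\lambda>0$.

For all $k$ with $kx=1/d$, the left side of \eqref{prop} has one and the same
value. This value is at least $h(1/d)-h(2/d)$, which exceeds $h(2/d)$ by
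\eqref{gap}. For every other $k$, the left side is at most $h(2/d)$. So it
attains its maximum exactly when $kx=1/d$, and by symmetry its minimum exactly
when $ky=1/d$. The same reasoning applies to the right side. Hence
\begin{equation}\label{sets}
kx=\frac1d\iff kz=\frac1e,\qquad\qquad ky=\frac1d\iff kw=\frac1e.
\end{equation}
If $d=e$, this gives (i). Thus the lemma is proved for equal denominators.

Let $d>e$ and $N=\lcm(d,e)$. The first equivalence in \eqref{sets} equates a
coset of the subgroup $\{k\equiv1\bmod d\}$ of $J$ with a coset of
$\{k\equiv1\bmod e\}$. So these subgroups coincide with each other and with
their intersection. Comparing indices, we get
$\varphi(d)=\varphi(e)=\varphi(N)$. For a proper divisor $e$ of $N$, this
forces $e$ to be odd and $N=2e$. Hence $d=2e$, and \eqref{sets} gives $z=2x$
and $w=2y$.

Now $x'=x+\frac12$ and $y'=y+\frac12$ have denominator $e$. Every $k\in J$ is
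odd, so \eqref{dup} and \eqref{prop} give
$$h(kx')-h(ky')=(2-\lambda)\big(h(kz)-h(kw)\big).$$
Here the denominators are equal. We cannot have $z=x'$, since that means
$x=\frac12$. Therefore $2-\lambda=-1$ and $(z,w)=(y',x')$. Doubling gives
$2z=w$ and $2w=z$, so $3z=0$. Thus $e=3$, $d=6$ and $\lambda=3$.
\end{proof}

\section{\large Proof of Theorem \ref{main}}

Expand the summand in partial fractions:
$$\frac{\alpha n^2+\beta n+\gamma}{\prod_i(qn+s_i)}
=\sum_{i=1}^4\frac{A_i}{qn+s_i}.$$
The $A_i$ lie in $\Q(\alpha,\beta,\gamma)$, and they are non-zero by
coprimality. Comparing degrees shows that
\begin{equation}\label{zero}
A_1+A_2+A_3+A_4=0.
\end{equation}
Hence $qT=\sum_iA_ih(x_i)$, where the $x_i=s_i/q$ are distinct elements of
$X$. Their denominators $d_i$ have least common multiple $q$, because
$\gcd(s_1,\dots,s_4,q)=1$.

The summands of \eqref{ex4} and \eqref{ex6}, multiplied by $-2$, are
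respectively
\begin{gather*}
\frac1{4n+1}-\frac3{4n+2}+\frac1{4n+3}+\frac1{4n+4},\\
\frac1{6n+1}-\frac3{6n+2}+\frac3{6n+4}-\frac1{6n+5}.
\end{gather*}
Both series therefore vanish. Indeed, \eqref{dup} at $x=\frac14$, and the
difference of \eqref{dup} at $x=\frac16$ and at $x=\frac13$, give
\begin{equation}\label{ids}
h(\tfrac14)+h(\tfrac34)+h(1)=3h(\tfrac12),\qquad
h(\tfrac16)-h(\tfrac56)=3\big(h(\tfrac13)-h(\tfrac23)\big).
\end{equation}

For the rest of this section we assume that $T$ is algebraic, so that
\eqref{conj} and \eqref{logs} hold by Lemma~\ref{galois}.

\begin{proposition}\label{p1}
The denominators $d_1,\dots,d_4$ are not all equal.
\end{proposition}

\begin{proof}
Otherwise they all equal $q$. We may assume that $|A_1|$ is the largest of the
$|A_i|$. Choose $k\in J$ with $kx_1=1/q$, put $h_i=h(kx_i)$, and number the
other points so that $h_2>h_3>h_4$. By \eqref{gap} we have
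$h_1>2h(2/q)\ge h_2+h_3$. But \eqref{conj} and \eqref{zero} give
$\sum_iA_i(h_i-h_3)=0$, whence
$$h_1-h_3\le(h_2-h_3)+(h_3-h_4)\le h_2.$$
This is a contradiction.
\end{proof}

Let $p$ be the \emph{largest} prime for which the exponents $e_i=v_p(d_i)$ are
not all equal. Number the points so that $e_1\ge e_2\ge e_3\ge e_4$. Then
$e_1=v_p(q)$. If $p=2$, then every $d_i$ has the same odd part as $q$.

Suppose that the $e_i$ take only two values. By \eqref{logs} and \eqref{zero},
the $A_i$ belonging to each value add up to zero. As no $A_i$ vanishes, each
value occurs twice. Thus
\begin{equation}\label{two}
\#\{e_1,\dots,e_4\}=2\ \Longrightarrow\
e_1=e_2>e_3=e_4,\quad A_2=-A_1,\quad A_4=-A_3.
\end{equation}
In particular $e_1=e_2=e_3$ is impossible, so $d_3$ and $d_4$ always divide
$q/p$. We distinguish the cases $p^{e_1}=2$ and $p^{e_1}>2$.

\begin{proposition}\label{p2}
If $p^{e_1}=2$, then the series is a multiple of \eqref{ex6}.
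\end{proposition}

\begin{proof}
The $e_i$ take only the values $0$ and $1$, so \eqref{two} applies. Hence
$d_1=d_2=q$ and $d_3=d_4=q/2$, and \eqref{conj} reads
$$h(kx_1)-h(kx_2)=-\frac{A_3}{A_1}\big(h(kx_3)-h(kx_4)\big).$$
Lemma~\ref{max} forces $q=6$. We may take $(s_1,\dots,s_4)=(1,5,2,4)$, and
then \eqref{ids} gives $A_3=-3A_1$. So $(A_1,\dots,A_4)=A_1(1,-1,-3,3)$.
\end{proof}

\begin{proposition}\label{p3}
If $p^{e_1}>2$, then the series is a multiple of \eqref{ex4}.
\end{proposition}

\begin{proof}
We first show that $p=2$. The group $U=\{u\in J:u\equiv1\bmod q/p\}$ has order
$p-1$ if $e_1=1$ and order $p$ if $e_1\ge2$, so it is not trivial. It fixes
$x_3$ and $x_4$. The map $u\mapsto ux_1$ is injective on $U$, because
$\lcm(d_1,q/p)=q$. Take any $u\ne1$ in $U$. Subtracting the relations
\eqref{conj} for $k$ and $ku$, we get
$$h(kx_1)-h(kux_1)=-\frac{A_2}{A_1}\big(h(kx_2)-h(kux_2)\big)\qquad(k\in J).$$
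Apply Lemma~\ref{max}. Alternative (i) fails because $x_1\ne x_2$, and
therefore $A_2\ne-A_1$. By \eqref{two} the $e_i$ take at least three values.
Thus $e_1\ge2$ and $p^2\mid d_1$, which excludes (iii). So (ii) holds, that
is, $A_2=A_1$ and $x_2=ux_1$. Only one $u\in U$ can satisfy the last equation,
so $U$ has order $2$. Hence $p=2$, $u=1+q/2$, and
$$x_2=x_1+\tfrac12,\qquad d_1=d_2=q,\qquad e_1=e_2>e_3>e_4.$$

It remains to show that $q=4$. Scale so that $A_1=A_2=1$. By \eqref{logs} and
\eqref{zero},
\begin{equation}\label{A3}
A_3=-2\,\frac{\ell_2(d_1)-\ell_2(d_4)}{\ell_2(d_3)-\ell_2(d_4)}<-2.
\end{equation}
The point $y=2x_1$ has denominator $q/2$, and \eqref{dup} turns \eqref{conj}
into
\begin{equation}\label{three}
2h(ky)+h(\tfrac12)+A_3h(kx_3)+A_4h(kx_4)=0\qquad(k\in J).
\end{equation}
Suppose that $8\mid q$. Then $c=1+q/4$ lies in $J$. It moves $y$, and it fixes
$x_4$ because $d_4\mid q/4$. Subtracting as before gives
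$$h(ky)-h(kcy)=-\frac{A_3}2\big(h(kx_3)-h(kcx_3)\big)\qquad(k\in J).$$
This contradicts Lemma~\ref{max}, since $-A_3/2>1$ and $4$ divides the
denominator of $y$.

Hence $(e_1,\dots,e_4)=(2,2,1,0)$, so $d_3=q/2$ and $d_4=q/4$. The values
$\ell_2(d_i)$ are $3,3,2,0$, and \eqref{A3} and \eqref{zero} give $A_3=-3$ and
$A_4=1$. Choosing $k$ in \eqref{three} with $kx_3=2/q$, we obtain
$$3h(2/q)\le2h(2/q)+h(\tfrac12)+h(4/q).$$
Since $h(2/q)>2h(4/q)$ by \eqref{gap}, it follows that $h(4/q)<h(\frac12)$.
So $q<8$, which means $q=4$. Then $\{s_1,s_2\}=\{1,3\}$, $s_3=2$ and $s_4=4$,
with coefficients $1,1,-3,1$, as required.
\end{proof}

\noindent{\bf Proof of Theorem \ref{main}.} If $T$ is algebraic,
Propositions \ref{p1}--\ref{p3} show that the series is a multiple of
\eqref{ex4} or \eqref{ex6}. Both of these have sum zero by \eqref{ids}.
\hfill$\Box$

\end{document}
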